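# Global existence and energy decay at the critical regularity for cubic wave equations in two space dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $\Box u=F(\partial u)$ in two space dimensions, where $F$ is an arbitrary real cubic form. The data need not be localized, and they are small only in the scale-invariant space $\dot B^{3/2}_{2,1}\times\dot B^{1/2}_{2,1}$. We find the necessary and sufficient condition on $F$ for the zero solution to be stable in this space. It holds, in particular, whenever Agemi's condition holds strictly. Under this condition all small smooth solutions are global, and their energy tends to zero unless $F\equiv0$. When it fails, arbitrarily small data lead to breakdown or norm inflation.

## 1. Introduction

This paper concerns the Cauchy problem
$$\Box u=F(\partial u),\qquad (t,x)\in(0,\infty)\times\mathbb R^2,\tag{1.1}$$
$$u(0)=f,\qquad \partial_tu(0)=g,\tag{1.2}$$
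where $\Box=\partial_t^2-\Delta$, $\partial u=(\partial_tu,\partial_1u,\partial_2u)$, and $F$ is a real homogeneous cubic polynomial on $\mathbb R^3$. The data belong to $H^\infty=\bigcap_kH^k(\mathbb R^2)$, and a solution is a smooth function of $t$ with values in $H^\infty$. For $\omega\in\mathbb S^1$ we put
$$\hat\omega=(-1,\omega_1,\omega_2),\qquad P(\omega)=F(\hat\omega).$$
The energy is $\|u(t)\|_E^2=\frac12\|\partial u(t)\|_{L^2}^2$.

Cubic terms are of long range in two dimensions, so the fate of small solutions depends on the structure of $F$. Small compactly supported data can blow up when $F=(\partial_tu)^3$, while they give global solutions under the cubic null condition $P\equiv0$ (Godin [3]). Agemi conjectured that
$$P(\omega)\ge0,\qquad\omega\in\mathbb S^1,\tag{1.3}$$
is already sufficient, and Hoshiga [5] and Kubo [12] proved this. Katayama, Murotani and Sunagawa [8] described the asymptotics of these solutions and showed that the energy decays when $P>0$. Systems were treated in [7]. Nishii, Sunagawa and Terashita [16] obtained energy decay whenever $P\ge0$ and $P\not\equiv0$.

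All these proofs use commuting vector fields to reduce (1.1) to ordinary differential equations along outgoing rays. They require data that are small in weighted norms of high order. For a general cubic $F$, local well-posedness in $H^s\times H^{s-1}$ holds for $s>7/4$, and this exponent cannot be lowered (see [2], [15]), although the scaling exponent is $3/2$. Fang and Wang [2] proved almost global existence for $s>3/2$, assuming additional angular regularity. The damping $F=-(\partial_tu)^3$ is special: its monotonicity gives global solutions for data of any size (Lions–Strauss [14]). Condition (1.3), by contrast, restricts $F$ only on the null cone and does not even make the energy monotone. To our knowledge, no global existence theorem under a condition of Agemi type has been obtained for data that are small only in a translation-invariant Sobolev or Besov norm.

The analogous problem for conservative cubic dispersive equations on the line is the subject of a conjecture of Ifrim and Tataru, who proved it for a class of defocusing Schrödinger flows [6].

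Here we remove the localization from the theory of (1.1) and require smallness only at the scaling regularity. In this setting we determine exactly which cubic forms are stable, and we prove that every nonzero stable form drives the energy to zero.

## 2. The main results and their applications

### 2.1. Global existence, energy decay, and sharpness

The letters $\lambda,\mu,\theta$ denote elements of $2^{\mathbb Z}$. Let $\phi=\sum_\lambda\phi_\lambda$ be a radial Littlewood–Paley decomposition, with $\widehat{\phi_\lambda}$ supported in $\lambda/2\le|\xi|\le2\lambda$. We write
$$\|\phi\|_{\mathcal B}=\|\phi\|_{\dot B^{1/2}_{2,1}}=\sum_\lambda\lambda^{1/2}\|\phi_\lambda\|_{L^2}.$$
The symmetry $u\mapsto\lambda^{-1/2}u(\lambda t,\lambda x)$ of (1.1) preserves $\|\partial u(0)\|_{\mathcal B}$. Our structural condition is that, for some $C_0>0$,
$$|\nabla F(\hat\omega)|^2\le C_0F(\hat\omega),\qquad\omega\in\mathbb S^1.\tag{S}$$
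Here $\nabla F$ is the gradient in all three variables.

**Theorem 2.1.** *Assume (S). There are $\varepsilon_0,C>0$, depending only on $F$, such that if $f,g\in H^\infty$ and $\|\partial u(0)\|_{\mathcal B}\le\varepsilon_0$, then the solution of (1.1)–(1.2) is global and*
$$\sup_{t}\|\partial u(t)\|_X\le C\|\partial u(0)\|_X,\qquad X=\mathcal B,\ L^2,\ \dot H^{7/8}.\tag{2.1}$$
*If moreover $F\not\equiv0$, then*
$$\lim_{t\to\infty}\big(\|u(t)\|_E+\|\partial u(t)\|_{\mathcal B}\big)=0.\tag{2.2}$$

**Theorem 2.2.** *Assume that (S) fails. For every $\varepsilon>0$ there are $f,g\in C_0^\infty(\mathbb R^2)$ with $\|\partial u(0)\|_{\mathcal B}\le\varepsilon$ such that either the solution does not exist on all of $[0,1]$, or $\|\partial u(t)\|_{\mathcal B}\ge1/\varepsilon$ for some $t\in[0,1]$.*

**Remark 2.1.** (1) Theorem 2.1 covers all $H^\infty$ data that are small in $H^s\times H^{s-1}$, for any fixed $s>3/2$.

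(2) The ratio $\|u(t)\|_E/\|u(0)\|_E$ has no decay rate that is uniform over this class. Indeed, rescaling slows a solution down without changing the hypothesis.

(3) We do not treat uniqueness for rough data in $\mathcal B$, or smallness in $\dot H^{3/2}\times\dot H^{1/2}$. When (1.3) holds but (S) fails, we leave open whether smallness in a high unweighted Sobolev norm gives global existence.

Our proof does not treat $F$ as a perturbation. Condition (S) makes the equation monotone up to squares of null forms (Section 3). Comparing a solution with its translates therefore bounds its dissipation in terms of null forms (Section 4). In turn, the dissipation bounds the errors in a bilinear estimate for these null forms (Section 5). Section 6 closes this loop, Section 7 proves the decay, and Section 8 proves Theorem 2.2.

Space-time estimates for null forms originate with Klainerman and Machedon [10]. Deriving bilinear estimates from an interaction functional is a method of Planchon–Vega [17] and Ifrim–Tataru [6]; see Wang–Zhou [18] for wave equations. From [6] we also take the idea of making the estimates uniform under translation of one factor. Section 7 uses an identity of Klainerman–Sideris type [11], and adapts an idea from the theory of odd contractions [1]. The pulses in Section 8 concentrate along a light ray, as in Lindblad's counterexamples [13].

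### 2.2. Strict dissipation, weak dissipation, and the null condition

If $P>0$ on $\mathbb S^1$, then (S) holds. Thus the global existence and energy decay known under the strict Agemi condition need no localization. An example is
$$F=\partial_tu\,\big((\partial_tu)^2-2|\nabla u|^2\big),$$
for which $P\equiv1$, although large solutions can blow up.

Condition (S) also allows $P$ to vanish. It holds for the three weakly dissipative examples of [16],
$$-(\partial_1u)^2\partial_tu,\qquad-(\partial_1u)^2(\partial_tu+\partial_2u),\qquad-(\partial_tu+\partial_2u)^3.$$

On the other hand,
$$\text{(S) and }P\equiv0\text{ imply }F\equiv0,\tag{2.3}$$
because the polynomial $s\mapsto F(s,\omega)$, of degree at most three, then has double zeros at $s=\pm1$. By Theorem 2.2, every nonzero $F$ satisfying the cubic null condition is therefore unstable at the critical regularity.

### 2.3. Systems and complex-valued solutions

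Let $u$ take values in $\mathbb R^\ell$, and let $F:(\mathbb R^3)^\ell\to\mathbb R^\ell$ be a homogeneous cubic polynomial. Put $F^{\rm red}(\omega,Y)=F(Y_1\hat\omega,\dots,Y_\ell\hat\omega)$.

**Theorem 2.3.** *All conclusions of Theorem 2.1 hold for the system (1.1) if*
$$Z\cdot D_YF^{\rm red}(\omega,Y)Z>0,\qquad \omega\in\mathbb S^1,\quad Y,Z\in\mathbb R^\ell\setminus\{0\}.\tag{S$'$}$$

For the complex nonlinearities $\sum p_{abc}(\partial_au)(\partial_bu)\overline{\partial_cu}$ of [8], the left side is at least $(2\operatorname{Re}F(\hat\omega)-|F(\hat\omega)|)|Y|^2|Z|^2$. Hence the theorem applies when $|\operatorname{Im}F(\hat\omega)|<\sqrt3\operatorname{Re}F(\hat\omega)$ on $\mathbb S^1$.

We prove Theorems 2.1 and 2.3 together. In Sections 3–7, either (S) or (S$'$) is assumed.

## 3. Preliminaries

Implicit constants may depend on $F$ but not on the length of a time interval. We abbreviate $\|\cdot\|_{L^r(\mathbb R^2)}$ to $\|\cdot\|_r$.

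By the classical local theory (see [4]), the problem has a unique maximal solution, which continues as long as $\int\|\partial u\|_\infty^2\,dt$ is finite. We use the Strichartz estimate (see [9])
$$\|e^{-it|D|}\phi\|_{L^4_tL^\infty_x}\lesssim\|\phi\|_{H^{7/8}},\tag{3.1}$$
and the following consequences of Bernstein's inequality, where $s>1/2$:
$$\sup_{x_1}\|\phi(x_1,\cdot)\|_{L^2(\mathbb R)}\lesssim\|\phi\|_{\mathcal B}\lesssim_s\|\phi\|_2^{1-\frac1{2s}}\|\phi\|_{\dot H^s}^{\frac1{2s}}.\tag{3.2}$$

For $p,q\in\mathbb R^3$, the null forms are
$$Q_0(p,q)=p_0q_0-p_1q_1-p_2q_2,\qquad Q_{ab}(p,q)=p_aq_b-p_bq_a.$$
We define
$$N(p,q)=\Big(Q_0(p,q)^2+\sum_{a<b}Q_{ab}(p,q)^2\Big)^{1/2},$$
$$b(p)=\min_{a\in\mathbb R,\ \omega\in\mathbb S^1}\big(|a|\sqrt{P(\omega)}+|p-a\hat\omega|\big).$$
For systems we put instead $N(p,q)^2=\sum_{j,k}N(p^j,q^k)^2$ and $b(p)=|p|$. In both cases $b$ is $1$-Lipschitz, $b(p)\le|p|$, and $b(sp)=|s|b(p)$. The dissipation will be measured by
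$$B(p,q)=b(p)|q|+N(p,q).$$

**Lemma 3.1.** *We have $B(p,q)\le3B(q,p)$ and*
$$B(p,q)\lesssim N(p,q)+B(p,p)^{1/2}B(q,q)^{1/2}.\tag{3.3}$$

*Proof.* Unit vectors in $\mathbb R^3$ satisfy $\min_\pm|p\pm q|\le\sqrt2N(p,q)$. Since $b$ is even and $1$-Lipschitz, homogeneity gives
$$\big|\,b(p)|q|-|p|b(q)\,\big|\le\sqrt2N(p,q).$$
For systems the left side is zero. The first assertion follows. So does the second, because $\min\{b(p)|q|,|p|b(q)\}\le(b(p)|p|\,b(q)|q|)^{1/2}$. ∎

Note that $N$ is a seminorm in each variable and $B$ is a seminorm in the second. By Lemma 3.1, $B$ also satisfies the triangle inequality in the first variable, for sums and integrals, up to a factor $9$.

Let $\mathcal T$ be the symmetric trilinear map with $F(p)=\mathcal T(p,p,p)$.

**Lemma 3.2.** *There are $c,C>0$ such that*
$$q_0\cdot\mathcal T(p,p,q)\le-cB(p,q)^2+CN(p,q)^2,\tag{3.4}$$
$$|\mathcal T(p,p,q)|\le Cb(p)B(p,q).\tag{3.5}$$

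*Proof.* Both inequalities are unchanged when $p$ or $q$ is multiplied by a nonzero real number. We may thus assume $|p|=|q|=\sqrt2$. Put $\nu=N(p,q)$.

Assume (S). After changes of sign, $|p-q|\lesssim\nu$ and $p_0\le0$. Then $|Q_0(p,p)|\lesssim\nu$, so $|p-\hat\omega|+|q-\hat\omega|\lesssim\nu$ for some $\omega$. Expanding at $\hat\omega$ and using (S), we get
$$q_0\mathcal T(p,p,q)=-P(\omega)+O\big(\sqrt{P(\omega)}\,\nu+\nu^2\big)\le-\tfrac12P(\omega)+C\nu^2.$$
Since $b(p)\le\sqrt{P(\omega)}+C\nu$, this proves (3.4).

Next write $p=a\hat\omega+r$, where $a$ and $\omega$ now attain the minimum defining $b(p)$. Then $|a|+|r|\lesssim1$, and (S) gives
$$|\nabla F(p)|\lesssim|a|\sqrt{P}+|r|=b(p),\qquad|F(p)|\lesssim a^2P+|a|\sqrt P\,|r|+|r|^2\le b(p)^2.$$
As $\mathcal T(p,p,q)=F(p)+\frac13\nabla F(p)\cdot(q-p)$, we obtain (3.5).

Assume (S$'$). Then (3.5) is immediate. If $\nu=0$, all components of $p$ and $q$ are multiples of one null vector, say $p^j=Y_j\hat\omega$ and $q^j=Z_j\hat\omega$. Hence
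$$q_0\cdot\mathcal T(p,p,q)=-\tfrac13Z\cdot D_YF^{\rm red}(\omega,Y)Z<0,$$
and (3.4) follows by compactness. ∎

For $q=p'-p$ we have
$$2\big(F(p')-F(p)\big)=\mathcal T(p,p,q)+\mathcal T(p',p',q)+\mathcal T(p+p',p+p',q).$$
Lemma 3.2 therefore yields the following.

**Corollary 3.3.** *For all $p,p',r$, with $q=p'-p$,*
$$q_0\cdot\big(F(p')-F(p)\big)\le-c\big(B(p,q)^2+B(p',q)^2\big)+C\big(N(p,q)^2+N(p',q)^2\big),\tag{3.6}$$
$$|F(p')-F(p)|\,|r|\lesssim\big(B(p,q)+B(p',q)\big)\big(B(p,r)+B(p',r)\big),\tag{3.7}$$
$$|p|\,|F(p)|+|F(p)|^{4/3}\lesssim B(p,p)^2.\tag{3.8}$$

For (3.8), use (3.5) and $b(p)^2\le b(p)|p|\le B(p,p)$.

## 4. Reduction to half-wave equations

Fix $I=[0,T]$, and write $L^2_{t,x}=L^2(I\times\mathbb R^2)$. A *half-wave of frequency $\lambda$* is a function $z\in C^1(I;L^2)$ whose spatial Fourier transform is supported in $\lambda/2\le|\xi|\le2\lambda$. Its *source* is $\Phi=(\partial_t+i|D|)z$.

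For $\theta\le1$, let $\Gamma_\theta$ be a maximal $\theta$-separated subset of $\mathbb S^1$. Put
$$k_{\lambda,\theta,\omega}(y)=\lambda^2\theta\big(1+\lambda|y\cdot\omega|+\lambda\theta|y\cdot\omega^\perp|\big)^{-6},$$
and define
$$\mathcal R_\theta[z]=\int_I\max_{\omega\in\Gamma_\theta}\int_{\mathbb R^2}\big(k_{\lambda,\theta,\omega}*|\Phi|\big)|z|\,dx\,dt,$$
$$[z]^2=\|z\|_{L^\infty_tL^2_x}^2+\sup_{\theta\le1}\theta^{3/4}\mathcal R_\theta[z].$$
The quantity $[z]$ is invariant under spatial translations. It tests the source only against translates of $z$ itself, which is what allows the dissipation to control it.

Let $u$ be a solution on $I$, and put $p=\partial u$ and $z=\partial_tu-i|D|u$. With $\hat\omega(\xi)=(-1,\xi/|\xi|)$, we have
$$(\partial_t+i|D|)z=F(p),\qquad p=-\operatorname{Re}\big(\hat\omega(D)z\big).\tag{4.1}$$
For $y,h\in\mathbb R^2$, write $p^y(t,x)=p(t,x+y)$ and $\delta_hp=p^h-p$. Set
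$$n_\mu=\|p_\mu(0)\|_2+\sup_y\|N(p^y,p_\mu)\|_{L^2_{t,x}},$$
$$\varpi(r)=\sum_\mu\min\{1,\mu r\}\,n_\mu,\qquad a_\lambda=\varpi(1/\lambda).$$
Since $u$ is smooth, $n_\mu\le C(u,T)\min\{1,\mu^{-2}\}$, so these quantities are finite. Note that $\varpi(r)\le(1+\lambda r)a_\lambda$.

**Proposition 4.1.** *We have $[z_\lambda]\lesssim a_\lambda$.*

*Proof.* The function $\delta_hp_\mu$ is the convolution of $p_\mu$ with a kernel of $L^1$ norm $O(\min\{1,\mu|h|\})$. By Minkowski's inequality,
$$\|\delta_hp(0)\|_2+\sup_y\|N(p^y,\delta_hp)\|_{L^2_{t,x}}\lesssim\varpi(|h|).\tag{4.2}$$
Put $d_h(t)=\|B(p,\delta_hp)\|_2+\|B(p^h,\delta_hp)\|_2$. The energy identity
$$\frac12\frac d{dt}\|\delta_hp\|_2^2=\int\delta_hp_0\cdot\big(F(p^h)-F(p)\big)\,dx,$$
together with (3.6) and (4.2), gives
$$\|\delta_hp\|_{L^\infty_tL^2_x}+\|d_h\|_{L^2(I)}\lesssim\varpi(|h|).\tag{4.3}$$

Both $z_\lambda$ and $F(p)_\lambda$ are convolutions, of $p$ and $F(p)$ respectively, with rescaled Schwartz kernels of mean zero. With $k_\lambda(h)=\lambda^2(1+\lambda|h|)^{-6}$, this implies
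$$|z_\lambda|\lesssim\int k_\lambda(h)|\delta_hp|\,dh,\qquad|F(p)_\lambda|\lesssim\int k_\lambda(h')|F(p^{h'})-F(p)|\,dh'.$$
In particular $\|z_\lambda\|_{L^\infty_tL^2_x}\lesssim a_\lambda$.

Let $G_{y,h}(t)=\|B(p^y,\delta_hp)\|_2$. Applying (3.7) to $p^y$, $p^{y+h'}$ and $r=\delta_hp$, we find
$$\int|F(p)_\lambda(x+y)|\,|z_\lambda(x)|\,dx\lesssim\iint k_\lambda(h)k_\lambda(h')\,d_{h'}\,(G_{y,h}+G_{y+h',h})\,dh\,dh'.\tag{4.4}$$
We have $p^y=p+\delta_yp$ and $\|B(\delta_hp,\delta_hp)\|_2\lesssim d_h$. Hence (3.3) gives
$$G_{y,h}\lesssim d_h+\|N(\delta_yp,\delta_hp)\|_2+d_y^{1/2}d_h^{1/2}.\tag{4.5}$$

Since $\#\Gamma_\theta\lesssim\theta^{-1}$, any functions $H_\omega(t)$ satisfy
$$\Big\|\max_{\omega\in\Gamma_\theta}|H_\omega|\Big\|_{L^r(I)}\lesssim\theta^{-1/r}\max_{\omega\in\Gamma_\theta}\|H_\omega\|_{L^r(I)}.$$
We use this with $r=2$ for the first two terms of (4.5). For the last term we apply Hölder's inequality in $t$ and use $r=4$ for the factor $d_y^{1/2}$. For $y_0\in\{0,h'\}$, (4.2) and (4.3) then give
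$$\begin{aligned}\Big\|\max_\omega&\int k_{\lambda,\theta,\omega}(y)G_{y+y_0,h}\,dy\Big\|_{L^2(I)}\\&\lesssim\theta^{-1/2}\varpi(|h|)+\theta^{-1/4}\varpi(|h|)^{1/2}\max_\omega\int k_{\lambda,\theta,\omega}(y)\,\varpi(|y|+|h'|)^{1/2}dy\\&\lesssim\theta^{-3/4}(1+\lambda|h|)(1+\lambda|h'|)\,a_\lambda.\end{aligned}$$
In the last line we used $\int k_{\lambda,\theta,\omega}(y)(1+\lambda|y|)^{1/2}dy\lesssim\theta^{-1/2}$. Combining this with (4.4), (4.3) and the Cauchy–Schwarz inequality in $t$, we obtain $\mathcal R_\theta[z_\lambda]\lesssim\theta^{-3/4}a_\lambda^2$. ∎

## 5. A key lemma for half-wave equations

The cancellation in a null form is strong enough to absorb the loss $\theta^{-3/4}$.

**Lemma 5.1.** *Let $z,z'$ be complex-valued half-waves of frequencies $\lambda,\mu$. Put $Z=\hat\omega(D)z$ and $Z'=\hat\omega(D)z'$. Then*
$$\|N(\operatorname{Re}Z,\operatorname{Re}Z')\|_{L^2_{t,x}}\lesssim\min\{\lambda,\mu\}^{1/2}[z][z'].$$

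*Proof.* By symmetry, assume $\lambda\le\mu$. It suffices to estimate $Q(Z,Z')$ and $Q(\overline Z,Z')$ for each null form $Q$. Let $\alpha,\beta\in\mathbb S^1$ be the directions of the frequencies of $z$ and $z'$. Both expressions have the smooth symbol $Q(\hat\alpha,\hat\beta)$, which vanishes for $\alpha=\beta$.

**Step 1: Angular decomposition.** Let $M\ge20$ be an absolute constant, to be fixed in Step 2. Choose $\psi\in C_0^\infty((1,4))$ with $\sum_\theta\psi(r/\theta)=1$ for $r>0$. Split the symbol into the pieces
$$Q(\hat\alpha,\hat\beta)\,\psi\Big(\frac{|\alpha-\beta|}{M\theta}\Big),\qquad\theta\le2/M.$$
The angular derivatives of order $j\ge0$ of such a piece are $O_j(\theta^{1-j})$.

Localize $\alpha$ and $\beta$ within distance $2\theta$ of points $\omega,\omega'\in\Gamma_\theta$ by a smooth partition of unity. Only pairs with
$$(M-4)\theta\le|\omega-\omega'|\le(4M+4)\theta$$
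occur, and for these we write $\omega\sim\omega'$. Each point of $\Gamma_\theta$ belongs to $O(1)$ such pairs.

Now separate the two angles by a Fourier series on a square of side comparable to $\theta$. The coefficient with index $l\in\mathbb Z^2$ is $O_j(\theta(1+|l|)^{-j})$ for every $j$, uniformly in the pair. The exponentials cost only fixed powers of $1+|l|$ when absorbed into the cutoffs. It is therefore enough to prove
$$\Big\|\sum_{\omega\sim\omega'}c_{\omega\omega'}\,\widetilde w_\omega\,w'_{\omega'}\Big\|_{L^2_{t,x}}^2\lesssim\lambda\,\theta^{-7/4}\log(1/\theta)\,[z]^2[z']^2.\tag{5.1}$$
Here $|c_{\omega\omega'}|\le1$, $w_\omega=\chi_\omega(D/|D|)z$, $w'_{\omega'}=\chi'_{\omega'}(D/|D|)z'$, and $\widetilde w$ means $w$ or $\overline w$. The cutoffs are supported within $2\theta$ of their centers, and their derivatives of order $j\le6$ are bounded by $\theta^{-j}$. The lemma follows from (5.1) because
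$$\sum_{\theta\le2/M}\theta\cdot\theta^{-7/8}\sqrt{\log(1/\theta)}<\infty.$$

**Step 2: The interaction functional.** Fix $\omega\sim\omega'$, and write $w=w_\omega$ and $w'=w'_{\omega'}$. Let $\Phi_\omega$ and $\Phi'_{\omega'}$ be their sources. Then
$$\partial_t|w|^2+\operatorname{div}J=2\operatorname{Re}(\Phi_\omega\overline w),$$
where
$$J=(2\pi)^{-4}\iint e^{ix\cdot(\xi-\eta)}\frac{\xi+\eta}{|\xi|+|\eta|}\,\widehat w(\xi)\overline{\widehat w(\eta)}\,d\xi\,d\eta.$$
The symbol of $J-\omega|w|^2$ is
$$\frac{(\xi-|\xi|\omega)+(\eta-|\eta|\omega)}{|\xi|+|\eta|}.$$
Use the variables $\xi\cdot\omega/\lambda$ and $\xi\cdot\omega^\perp/(\lambda\theta)$, and likewise for $\eta$. In these variables the symbol and all its derivatives are $O(\theta)$ on a fixed neighborhood of the frequency support. After inserting a cutoff, we get
$$J-\omega|w|^2=\iint K(y,y')\,w(x+y)\overline{w(x+y')}\,dy\,dy',\qquad\|K\|_{L^1}\le C_1\theta,$$
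where $C_1$ is independent of $M$.

Choose orthonormal coordinates with the $x_1$-axis in the direction of $\omega-\omega'$. Put $m=\int|w|^2dx_2$ and $j=\int J_1\,dx_2$. By the Cauchy–Schwarz inequality,
$$|j-\omega_1m|\le C_1\theta\,(\nu*m)\tag{5.2}$$
for a probability measure $\nu$ on $\mathbb R$ that is independent of $t$. Define $m'$ and $j'$ in the same way from $w'$. For $\sigma\in\mathbb R$, let
$$\mathcal I_\sigma(t)=\iint_{r<r'}m(t,r+\sigma)\,m'(t,r')\,dr\,dr',$$
and set
$$V_{\omega\omega'}=\sup_\sigma\int_I\int_{\mathbb R}m(t,r+\sigma)\,m'(t,r)\,dr\,dt.$$
This supremum is finite by Bernstein's inequality. The two balance laws give
$$\frac{d\mathcal I_\sigma}{dt}\le\int\big(m(r+\sigma)j'(r)-j(r+\sigma)m'(r)\big)\,dr+e(t),$$
where
$$e(t)=2\|\Phi_\omega w\|_1\|w'\|_2^2+2\|w\|_2^2\|\Phi'_{\omega'}w'\|_1.$$
Integrate in time and take the supremum over $\sigma$. Using (5.2), $\omega_1-\omega_1'=|\omega-\omega'|$ and $\mathcal I_\sigma(T)\ge0$, we find
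$$(M-4-2C_1)\,\theta\,V_{\omega\omega'}\le\|w(0)\|_2^2\|w'(0)\|_2^2+\int_Ie(t)\,dt.\tag{5.3}$$
We fix $M=2C_1+20$.

On functions of frequency $\lambda$, the operator $\chi_\omega(D/|D|)$ is convolution with a kernel bounded by $Ck$, where $k=k_{\lambda,\theta,\omega}$. Since $k$ is even and $k*k\lesssim k$, we have $\|\Phi_\omega w\|_1\lesssim\int(k*|\Phi|)|z|\,dx$. Also $\sum_\omega\|w_\omega(t)\|_2^2\lesssim\|z(t)\|_2^2$ for each $t$. The same statements hold for $z'$. Summing (5.3) over the pairs yields
$$\sum_{\omega\sim\omega'}V_{\omega\omega'}\lesssim\theta^{-1}\big([z]^2[z']^2+\mathcal R_\theta[z]\,[z']^2+[z]^2\mathcal R_\theta[z']\big)\lesssim\theta^{-7/4}[z]^2[z']^2.\tag{5.4}$$

**Step 3: Summation of the products.** The spatial Fourier transform of $v_{\omega\omega'}=\widetilde w_\omega w'_{\omega'}$ is supported in
$$\{|\xi|\le4\mu,\ \ |\xi\cdot\omega^\perp|\le C\mu\theta\}.$$
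A given $\xi$ lies in $O(\mu/(|\xi|+\mu\theta))$ of these sets. So the left side of (5.1) is at most
$$C\sum_{\omega\sim\omega'}\int_I\int\frac{\mu}{|\xi|+\mu\theta}\,|\widehat v_{\omega\omega'}(t,\xi)|^2\,d\xi\,dt.\tag{5.5}$$
We estimate each summand in the coordinates of Step 2.

If $\lambda\le\mu/8$, then $|\xi|\ge\mu/4$ on the support. Bernstein's inequality in $x_2$ gives $|w_\omega|^2\lesssim\lambda m$, so the summand is $O(\lambda V_{\omega\omega'})$.

If $\mu/8<\lambda\le\mu$, we use that the partial Fourier transform of $v_{\omega\omega'}$ in $x_2$ is bounded by $(mm')^{1/2}$. Hence $\int|\widehat v_{\omega\omega'}|^2d\xi_1\lesssim\int mm'\,dx_1$ for every $\xi_2$, and the summand is at most
$$CV_{\omega\omega'}\int_{|\xi_2|\le4\mu}\frac{\mu\,d\xi_2}{|\xi_2|+\mu\theta}\lesssim\lambda\log(1/\theta)\,V_{\omega\omega'}.$$
Now (5.4) and (5.5) imply (5.1). ∎

## 6. Proof of Theorems 2.1 and 2.3: global existence

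We keep the notation of Section 4.

**Proposition 6.1.** *There is $\varepsilon_1>0$ with the following property. Let $u$ be a solution on $I=[0,T]$ with $\varepsilon:=\|p(0)\|_{\mathcal B}\le\varepsilon_1$. Then (2.1) holds on $I$, and for every $y\in\mathbb R^2$,*
$$\|B(p^y,p)\|_{L^2_{t,x}}\le C\|p(0)\|_2,\tag{6.1}$$
$$\|(p+p^y)(T)\|_2^2\le\|(p+p^y)(0)\|_2^2+C\varepsilon^2\|p(0)\|_2^2.\tag{6.2}$$

*Proof.* **Step 1: The critical norm.** By (4.1), Proposition 4.1 and Lemma 5.1 (applied to components, for systems), we have $\|p_\lambda\|_{L^\infty_tL^2_x}\lesssim a_\lambda$ and
$$\sup_y\|N(p_\lambda^y,p_\mu)\|_{L^2_{t,x}}\lesssim\min\{\lambda,\mu\}^{1/2}a_\lambda a_\mu.\tag{6.3}$$
Put $A=\sum_\lambda\lambda^{1/2}a_\lambda$. Summing (6.3) in $\lambda$ gives
$$n_\mu\le\|p_\mu(0)\|_2+CAa_\mu.$$
For $0<s<1$ and $r=1,2$, Young's inequality and the definition of $a_\lambda$ give $\|\lambda^sa_\lambda\|_{\ell^r}\le C_s\|\mu^sn_\mu\|_{\ell^r}<\infty$. Therefore
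$$\|\lambda^sa_\lambda\|_{\ell^r}\le C_s\big\|\mu^s\|p_\mu(0)\|_2\big\|_{\ell^r}+C_sA\,\|\lambda^sa_\lambda\|_{\ell^r}.\tag{6.4}$$
For $(s,r)=(1/2,1)$ this says $A\le C\varepsilon+CA^2$. The quantity $A$ depends continuously on the right endpoint of $I$, and it is at most $C\varepsilon$ when that endpoint is $0$. Hence $A\lesssim\varepsilon$ if $\varepsilon_1$ is small. This is (2.1) for $X=\mathcal B$.

**Step 2: The other norms.** Decreasing $\varepsilon_1$, we absorb the last term of (6.4) and get
$$\sum_\lambda\lambda^{2s}a_\lambda^2\lesssim\|p(0)\|_{\dot H^s}^2,\qquad s=\tfrac14,\ \tfrac78.$$
The case $s=7/8$ gives (2.1) for $X=\dot H^{7/8}$. The case $s=1/4$, together with (6.3) and Schur's test, gives
$$\sup_y\|N(p^y,p)\|_{L^2_{t,x}}\lesssim\sum_\lambda\lambda^{1/2}a_\lambda^2\lesssim\|p(0)\|_{\dot H^{1/4}}^2\lesssim\varepsilon\|p(0)\|_2.\tag{6.5}$$
The energy identity and (3.4) with $q=p$ now imply
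$$\|p\|_{L^\infty_tL^2_x}+\|B(p,p)\|_{L^2_{t,x}}\lesssim\|p(0)\|_2.$$
This completes (2.1), and (6.1) follows from (3.3) and (6.5).

Finally, $-u$ is a solution because $F$ is odd. We apply the energy identity and (3.6) to the difference of $u(t,x+y)$ and $-u$. The null forms that appear are bounded by (6.5), which proves (6.2). ∎

Let $\|p(0)\|_{\mathcal B}\le\varepsilon_1$. By Proposition 6.1, $\|p(t)\|_{H^{7/8}}$ is bounded by some number $K$ on the maximal interval of existence. On a compact subinterval $I'$, the norm $X=\|p\|_{L^4(I';L^\infty)}$ satisfies
$$X\le CK+CK|I'|^{1/2}X^2.$$
This follows from (3.1), (4.1), Duhamel's formula, and $\|F(p)\|_{H^{7/8}}\lesssim\|p\|_\infty^2\|p\|_{H^{7/8}}$. By continuity, $X\le2CK$ whenever $|I'|\le cK^{-4}$. Hence $\int\|p\|_\infty^2dt$ is finite on bounded intervals, and the solution is global. ∎

## 7. Proof of Theorems 2.1 and 2.3: energy decay

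We first prove a linear lemma. It expresses that a wave which retains energy cannot lie in $L^4_{t,x}$. Space-time norms in this section are taken over $[0,\infty)\times\mathbb R^2$.

**Lemma 7.1.** *Let $w\in C^\infty([0,\infty);H^\infty)$ be real, with spatial Fourier support in a fixed compact subset of $\mathbb R^2\setminus\{0\}$. If $\partial w\in L^4_{t,x}$ and $\Box w\in L^{4/3}_{t,x}$, then $\|\partial w(t)\|_2\to0$ as $t\to\infty$.*

*Proof.* The energy identity shows that $\|\partial w(t)\|_2$ has a limit and that
$$\sup_t\|\partial w(t)\|_2^2\le\|\partial w(0)\|_2^2+2\|\partial w\|_{L^4_{t,x}}\|\Box w\|_{L^{4/3}_{t,x}}.\tag{7.1}$$
Let $R_\phi$ be the rotation by the angle $\phi$. For $\varphi\in C_0^\infty(\mathbb R^2)$, put
$$W(t,x)=\iint\varphi(\rho,\phi)\,w(e^\rho t,e^\rho R_\phi x)\,d\rho\,d\phi.$$
Then $W$ satisfies the hypotheses of the lemma. Let $\varphi$ run through an approximate identity, and apply (7.1) to $w-W$. Since dilations and rotations act continuously on $L^2$, $L^4$ and $L^{4/3}$, we get $\sup_t\|\partial(w-W)(t)\|_2\to0$. It therefore suffices to treat $W$ for a fixed $\varphi$. Constants below may depend on $W$.

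Let $S=t\partial_t+x\cdot\nabla$ and $\Omega=x_1\partial_2-x_2\partial_1$. Applying $S$ or $\Omega$ to $W$ amounts to differentiating $\varphi$. Thus $W$, $SW$, $S^2W$ and $\Omega^2W$ have bounded energy. By frequency localization they are also bounded in $L^2$. Bernstein's inequality gives $W,\Delta W\in L^4_{t,x}$.

Put $G=\Box W$ and $r=|x|$. From $r^2\Delta=(S-t\partial_t)^2+\Omega^2$ we obtain
$$(r^2-t^2)\Delta W=t^2G+S^2W-2t\partial_tSW+t\partial_tW+\Omega^2W.$$
For $t\ge1$ it follows that $|r-t||\Delta W|\le t|G|+H$, where $\|H(t)\|_2$ is bounded. Let $t\ge R\ge1$. Splitting the plane according to whether $|r-t|\le R$, we get
$$\|\Delta W\|_2^2\le C(Rt)^{1/2}\|\Delta W\|_4^2+R^{-1}\big(t\|G\|_{4/3}\|\Delta W\|_4+C\big).$$
The averages over $[T,2T]$ of $t^{1/2}\|\Delta W\|_4^2$ and of $t\|G\|_{4/3}\|\Delta W\|_4$ tend to zero as $T\to\infty$. Since $R$ is arbitrary, so does the average of $\|\Delta W\|_2^2$, and hence that of $\|\nabla W\|_2^2$. The identity
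$$\frac d{dt}\int W\partial_tW\,dx=\|\partial_tW\|_2^2-\|\nabla W\|_2^2+\int GW\,dx$$
gives the same conclusion for $\|\partial_tW\|_2^2$. The limit of $\|\partial W(t)\|_2$ is therefore zero. ∎

We now prove (2.2). Choose $\varepsilon_0$ so small that (2.1) gives $\|p(t)\|_{\mathcal B}\le C\varepsilon_0\le\varepsilon_1$ for all $t$. By (3.8) and (6.1), $F(p)\in L^{4/3}_{t,x}$ and $p_0\cdot F(p)\in L^1_{t,x}$. In particular, the limit
$$\mathcal E=\lim_{t\to\infty}\|p(t)\|_2^2$$
exists.

In the scalar case, (2.3) shows that $P$ is a nonzero, nonnegative trigonometric polynomial of degree at most three. It has at most three distinct zeros. Choose unit vectors $v_1,v_2,v_3$ such that $\Sigma=\bigcup_j\mathbb Rv_j$ contains these zeros. For systems, choose the $v_j$ arbitrarily.

**Step 1: Decay away from $\Sigma$.** Let $\xi_*\notin\Sigma$, and let $e$ be a unit vector perpendicular to $\xi_*$. If $q\ne0$ and $b(q)=0$, then $q=a\hat\omega$ with $P(\omega)=0$, and so $e\cdot(q_1,q_2)\ne0$. By compactness,
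$$|q|^2\le C_*\big(B(q,q)+|e\cdot(q_1,q_2)|^2\big).\tag{7.2}$$
For systems (7.2) is immediate.

Let $\chi$ be a smooth, real, even cutoff, equal to $1$ near $\pm\xi_*$ and supported within distance $\eta\le|\xi_*|/2$ of these points. Put $w=\chi(D)u$. Bernstein's inequality gives
$$\|e\cdot\nabla w\|_4\le C\eta|\xi_*|^{-1}\|\nabla w\|_4.$$
For small $\eta$, (7.2) therefore implies $\|\partial w\|_4^2\le2C_*\|B(\partial w,\partial w)\|_2$ at each time. On the other hand, $\partial w$ is the convolution of $p$ with an integrable kernel, so (6.1) gives $B(\partial w,\partial w)\in L^2_{t,x}$. Thus $\partial w\in L^4_{t,x}$, and Lemma 7.1 applies to $w$.

Put $\rho(t,\xi)=(2\pi)^{-2}|\widehat p(t,\xi)|^2$. A finite covering, together with the uniform $\dot H^{7/8}$ bound for the high frequencies, shows that
$$\lim_{t\to\infty}\int_{\mathcal K}\rho(t,\xi)\,d\xi=0\quad\text{for every closed set }\mathcal K\subset\mathbb R^2\text{ disjoint from }\Sigma.\tag{7.3}$$

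**Step 2: No concentration on $\Sigma$.** Apply (6.2) with initial time $T$. For $t\ge T$ and all $y$, we get
$$\int\big(1+\cos(y\cdot\xi)\big)\rho(t,\xi)\,d\xi\le\int\big(1+\cos(y\cdot\xi)\big)\rho(T,\xi)\,d\xi+C\varepsilon_0^2\|p(T)\|_2^2.$$
Average over $y=\sigma v_j^\perp$, where $\sigma$ is a centered Gaussian of variance $\kappa$, and sum over $j$. With
$$g_\kappa(\xi)=\sum_{j=1}^3e^{-\kappa(\xi\cdot v_j^\perp)^2/2},$$
the result is
$$3\|p(t)\|_2^2+\int g_\kappa\,\rho(t)\,d\xi\le(3+C\varepsilon_0^2)\|p(T)\|_2^2+\int g_\kappa\,\rho(T)\,d\xi.$$
The closed set $\{g_\kappa\le1/2\}$ does not meet $\Sigma$. By (7.3), the lower limit of the left side as $t\to\infty$ is at least $3\mathcal E+\mathcal E/2$.

Next let $\kappa\to\infty$. The last integral tends to zero because $\Sigma$ has measure zero. Finally let $T\to\infty$. We arrive at
$$\mathcal E/2\le C\varepsilon_0^2\,\mathcal E,$$
where $C$ depends only on $F$. Hence $\mathcal E=0$ if $\varepsilon_0$ is small. The decay in $\mathcal B$ follows from (2.1) and (3.2) with $s=7/8$. ∎

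## 8. Proof of Theorem 2.2

We send a thin pulse through a small background. The background creates a quadratic term in the equation for the amplitude of the pulse, and the cubic dissipation is too weak to control it.

Let $\varepsilon>0$ be small. Since (S) fails, there is $\omega$ with
$$P(\omega)<\tfrac14\varepsilon^4\gamma^2,\qquad\gamma=|\nabla F(\hat\omega)|.$$
Euler's identity $\hat\omega\cdot\nabla F(\hat\omega)=3P(\omega)$ shows that $\gamma>0$. After rotating coordinates, we may assume $\omega=(1,0)$.

**Step 1: The amplitude equation.** Put $q=-\varepsilon\nabla F(\hat\omega)/\gamma$. Define $\bar p(t)=(\bar p_0(t),q_1,q_2)$ by $\bar p_0'=F(\bar p)$ and $\bar p(0)=q$. Then $\bar p=q+O(\varepsilon^3)$ on $[0,1]$, and
$$\bar u=q_1x_1+q_2x_2+\int_0^t\bar p_0\,ds$$
solves (1.1). Set
$$G(t,\alpha,\beta)=F\big(\bar p(t)+\alpha(-1,1,0)+\beta(1,1,0)\big)-F(\bar p(t)).$$

Fix $\Psi\in C_0^\infty((-1,1))$ with $\Psi'(0)=\max|\Psi'|=4$. For $|\zeta|\le1$, let $V(t,\zeta)$ solve
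$$2\partial_tV=-G(t,V,0),\qquad V(0,\zeta)=\frac{\Psi'(\zeta)}{\gamma\varepsilon}.$$
We have
$$G(t,V,0)=P(\omega)V^3+\big(\nabla F(\hat\omega)\cdot\bar p\big)V^2+\big(\nabla F(\bar p)\cdot\hat\omega\big)V.$$
Thus $Y=\gamma\varepsilon V$ satisfies
$$2\partial_tY=-\frac{P(\omega)}{\gamma^2\varepsilon^2}Y^3+\big(1+O(\varepsilon^2)\big)Y^2+O(\varepsilon^2)Y.$$
The right side is at least $Y^2/2$ when $1\le Y\le\varepsilon^{-2}$. Since $Y(0,0)=4$, the function $Y(t,0)$ reaches $\varepsilon^{-2}$ before time $1$. Let $T<1$ be the first time at which
$$\max_\zeta|V(T,\zeta)|=K:=\gamma^{-1}\varepsilon^{-3},$$
and let $\zeta_*$ attain this maximum.

**Step 2: The data.** Put $L=\gamma^2\varepsilon^4\le1$, and let $0<\sigma<L^2/16$. Fix cutoffs $\chi\in C_0^\infty(\mathbb R^2)$ and $\chi_1\in C_0^\infty(\mathbb R)$ that equal $1$ on $\{|x|\le4\}$ and on $[-1,1]$, respectively. Define
$$f=\chi(x)(q_1x_1+q_2x_2)+\frac\sigma{\gamma\varepsilon}\Psi\Big(\frac{x_1}\sigma\Big)\chi_1\Big(\frac{x_2}L\Big),$$
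$$g=\chi(x)q_0-\frac1{\gamma\varepsilon}\Psi'\Big(\frac{x_1}\sigma\Big)\chi_1\Big(\frac{x_2}L\Big).$$
The contribution of the pulse to $(g,\nabla f)$ has $L^2$ norm $O((\gamma\varepsilon)^{-1}(\sigma L)^{1/2})$ and $\dot H^1$ norm $O((\gamma\varepsilon)^{-1}(L/\sigma)^{1/2})$. By (3.2),
$$\|\partial u(0)\|_{\mathcal B}\lesssim\varepsilon+(\gamma\varepsilon)^{-1}L^{1/2}\lesssim\varepsilon,\tag{8.1}$$
uniformly in $\sigma$.

**Step 3: Reduction to one space dimension.** Suppose that the solution exists on $[0,1]$. Consider the region
$$\mathcal U=\{0\le t\le T,\ \ |x_1-t|\le\sigma,\ \ |x_2|\le L/2\}.$$
By finite propagation speed, $\partial u=\bar p$ on its face $x_1=t+\sigma$.

The function $v=\partial_2u-q_2$ solves the linear equation $\Box v=\nabla F(\partial u)\cdot\partial v$. Within $|x|\le4$, its data are supported in $\{|x_1|\le\sigma,\ |x_2|\ge L\}$. For $(t,x)\in\mathcal U$ we have $|x|<3$, and the squared distance from $x$ to this set is at least
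$$(t-2\sigma)_+^2+L^2/4\ge t^2-4\sigma+L^2/4>t^2.$$
Hence $v=0$ near $\mathcal U$. In $\mathcal U$ we can therefore write
$$\partial u=\bar p+\alpha(-1,1,0)+\beta(1,1,0),$$
and (1.1) becomes
$$2(\partial_t+\partial_1)\alpha=-G(t,\alpha,\beta),\qquad2(\partial_t-\partial_1)\beta=G(t,\alpha,\beta).$$
At $t=0$ we have $\alpha=V(0,x_1/\sigma)$ and $\beta=0$.

**Step 4: Growth of the norm.** Within time $\sigma$, a backward characteristic for $\beta$ in $\mathcal U$ reaches either $t=0$ or the face $x_1=t+\sigma$, and $\beta=0$ there. So, as long as $|\alpha|,|\beta|\le K+1$ in $\mathcal U$, we have $|\beta|\le C_K\sigma$. Gronwall's inequality along the lines $x_1-t=\sigma\zeta$ then gives
$$|\alpha(t,t+\sigma\zeta,x_2)-V(t,\zeta)|\le C_K\sigma.$$
If $\sigma$ is small enough, these bounds hold up to time $T$ by continuity. Consequently
$$|\partial u(T,T+\sigma\zeta_*,x_2)|\ge K/2,\qquad|x_2|\le L/2.$$
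The trace inequality in (3.2) yields
$$\|\partial u(T)\|_{\mathcal B}\gtrsim KL^{1/2}=\varepsilon^{-1}.$$
Together with (8.1), and after replacing $\varepsilon$ by a small multiple of itself, this proves the theorem. ∎
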